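\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Pb{\overline{\Phi}}
\def\pmin{p_{\min}}
\def\bh{\widehat{\beta}}
\def\MM{\mathcal{M}}

\title{Reconciling posterior probabilities with $p$-values in the presence of nuisance parameters: dimension-free bounds and first-order exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casella and Berger showed that the one-sided $p$-value for a normal mean is the smallest posterior probability that a symmetric unimodal prior can give to the null hypothesis. This paper treats the same question in the normal linear model, with independent symmetric unimodal priors on any number of coefficients. The relevant frequentist quantity turns out to be $\pmin$, the smallest $p$-value over all submodels. For $\pmin\le 1/2$ we show that (i) the infimum of the posterior probability lies between $\pmin/\sqrt2$ and $\pmin$, (ii) its ratio to $\pmin$ tends to one as $\pmin\to0$, uniformly over all designs and dimensions, and (iii) for a point null hypothesis, the Edwards--Lindman--Savage bound evaluated at the largest submodel $z$-statistic is the exact infimum of the Bayes factor. The main tool is a two-point inequality for the score function of a marginal posterior density.
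\end{abstract}

\section{Introduction}

A $p$-value is often read as a measure of evidence, and it is natural to ask whether an impartial Bayesian could agree with that reading. For a single normal mean the answer is classical. In the one-sided problem, with the estimate on the side of the alternative, \citet{CB87} proved that the $p$-value equals the infimum of the posterior probability of the null over all priors that are symmetric and unimodal about the boundary. For a point null, \citet{ELS63} observed that the Bayes factor is never smaller than $e^{-z^2/2}$, and \citet{BS87} refined this bound for narrower classes of priors. In applications, however, the parameter of interest is usually one of many regression coefficients, and each of the others receives a shrinkage prior of its own.

Three features of this setting keep the classical arguments from carrying over. The first is that the usual $p$-value stops being a lower bound. A prior concentrated near zero effectively deletes a covariate, and deleting a covariate can make an insignificant coefficient significant. This sensitivity is the subject of extreme bounds analysis \citep{Leamer83}. The question is therefore whether a search over priors can produce stronger evidence than a search over submodels.

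The second feature is that independence makes the optimization hard. The class of product priors is not convex, and robustness over such classes is already delicate with two parameters \citep{BM94}. One can reduce to uniform priors on centered boxes. What remains is a ratio of noncentral multivariate normal integrals, to be minimized over one side length for each coefficient.

The third feature is dimension. For independent \emph{normal} priors, \citet{LC76} showed that the posterior mean is a weighted average of the submodel estimates. This is the closest earlier result, and it readily gives the answer for scale mixtures of normals. Uniform and other compactly supported priors are not such mixtures. A direct Laplace approximation for them incurs an error factor that is exponential in the number of coefficients. To our knowledge, no counterpart of the Casella--Berger theorem has been available for the full symmetric unimodal class with correlated estimates.

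This paper makes the following contributions. (i) It determines the infimum of the posterior probability to within a factor $\sqrt2$, for every design, contrast and dimension. (ii) It shows that the infimum is asymptotic to the smallest submodel $p$-value as that $p$-value tends to zero, with an explicit error bound that does not involve the design. (iii) It gives the exact infimum of the Bayes factor for a point null. The one-sided problem is thus settled to first order. We do not settle whether the infimum is exactly equal to the smallest $p$-value for the full class.

Section \ref{sec:fund} sets up the submodels and the priors. Section \ref{sec:main} states the main theorem, and Section \ref{sec:score} presents the inequality behind it. Section \ref{sec:ext} treats point nulls and an unknown variance. Section \ref{sec:ex} gives examples and Section \ref{sec:disc} concludes. All proofs are in the supplementary materials.

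\section{Fundamentals}\label{sec:fund}

\subsection{Submodels and their $p$-values}

Throughout, $Z$ is a standard normal variable with density $\phi$, distribution function $\Phi$ and tail $\Pb=1-\Phi$. We observe $\bh\sim N_d(\beta,A^{-1})$, where $A$ is known and positive definite. In a regression with design matrix $X$ and error variance $\sigma^2$, $A=X^\top X/\sigma^2$. With $y=A\bh$, the likelihood is proportional to
\begin{equation}
\exp\left(-\tfrac12\beta^\top A\beta+y^\top\beta\right).\label{eq:lik}
\end{equation}
The parameter of interest is $\theta=c^\top\beta$, and the null hypothesis is $H_0:\theta\le\theta_0$.

Fix a possibly empty set $F\subseteq\{1,\ldots,d\}$ of coefficients that are never shrunk, such as an intercept or a treatment effect. Let $\MM$ be the collection of sets $M$ with $F\subseteq M\subseteq\{1,\ldots,d\}$. Submodel $M$ sets $\beta_j=0$ for $j\notin M$. Let $V_M$ be the $d\times d$ matrix that equals $(A_{MM})^{-1}$ on $M\times M$ and is zero elsewhere. The least squares estimate of $\theta$ in submodel $M$ and its variance are
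$$m_M=c^\top V_M\,y,\qquad v_M=c^\top V_M\,c .$$

\begin{definition}[\textbf{Smallest submodel $p$-value}]
The one-sided $p$-value of submodel $M$ is $p_M=P(m_M+\sqrt{v_M}\,Z\le\theta_0)$, with $m_M$ held fixed, and $\pmin=\min_{M\in\MM}p_M$.
\end{definition}

If $0<\pmin\le1/2$ and $t\ge0$ is defined by $\Pb(t)=\pmin$, then
\begin{equation}
m_M-\theta_0\le t\sqrt{v_M}\quad\text{for all } M\in\MM.\label{eq:C}
\end{equation}
This includes the submodels with $v_M=0$, for which $p_M$ is zero or one. Our lower bounds use the data only through (\ref{eq:C}).

\subsection{Symmetric unimodal priors}

By Khintchine's theorem, a distribution on $\R$ is symmetric and unimodal about zero if and only if it is a mixture of uniform distributions on intervals $[-r,r]$, where $r=0$ gives the point mass at zero \citep{DJ88}. For $r=(r_j)_{j\notin F}$ with $0\le r_j<\infty$, let $U_r$ be the product of Lebesgue measure for the coordinates in $F$ and the uniform distributions on $[-r_j,r_j]$ for the others.

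\begin{definition}[\textbf{Classes of priors}]
The class $\Gamma$ consists of all mixtures $\int U_r\,\nu(dr)$, where $\nu$ is a probability measure. The subclass $\Gamma_N\subseteq\Gamma$ is defined in the same way with $N(0,r_j^2)$ in place of the uniform distribution on $[-r_j,r_j]$.
\end{definition}

The class $\Gamma$ contains every prior under which the coefficients outside $F$ are independent, symmetric and unimodal, either outright or given hyperparameters with a proper hyperprior. Each $\pi\in\Gamma$ has a proper posterior, which we denote by $P_\pi(\,\cdot\mid\bh)$.

\section{Connecting posterior probabilities to submodel $p$-values}\label{sec:main}

We begin with the normal case, which is a short consequence of the identity of \citet{LC76}.

\begin{proposition}\label{prop:normal}
If $\pmin\le1/2$, then $\inf_{\pi\in\Gamma_N}P_\pi(\theta\le\theta_0\mid\bh)=\pmin$.
\end{proposition}

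For the full class, define
\begin{equation}
\psi(t)=\left\{2e^{t^2/4}+2\sqrt{\pi}\,t\,e^{t^2/2}\,\Phi(t/\sqrt2)\right\}^{-1}.\label{eq:psi}
\end{equation}

\begin{theorem}\label{thm:main}
Let $d$, $A$, $F$, $c$, $\theta_0$ and $\bh$ be arbitrary, and put $\underline{P}=\inf_{\pi\in\Gamma}P_\pi(\theta\le\theta_0\mid\bh)$. Suppose that $\pmin=\Pb(t)$ with $0<t<\infty$.
\begin{itemize}
\item[(a)] We have
$$\max\left\{\frac1{\sqrt2},\ 1-\frac2t\right\}\pmin\ \le\ \underline{P}\ \le\ \pmin .$$
\item[(b)] If $t\ge1$, then also $\underline{P}\ge\psi(t)$.
\end{itemize}
If instead $\pmin\ge1/2$, then $\underline{P}\ge1/2$.
\end{theorem}

\noindent\textbf{Consequences of Theorem \ref{thm:main}}

\begin{enumerate}
\item The ratio $\underline{P}/\pmin$ tends to one as $\pmin\to0$. The convergence is uniform in the design, and $d$ may grow arbitrarily fast.

\item A search over priors is hardly more effective than a search over submodels. Let $\alpha\le1/2$. If some prior in $\Gamma$ gives $H_0$ a posterior probability below $\alpha/\sqrt2$, then some submodel has a $p$-value below $\alpha$. This is a statement about each data set, so it covers priors chosen after seeing the data.

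\item Any frequentist calibration of $\pmin$ therefore extends to such priors. If $q\le1/2$ satisfies $P(\pmin<q)\le\alpha$ under a null distribution, then rejecting when the posterior probability is below $q/\sqrt2$ has level $\alpha$, however the prior was selected from $\Gamma$.

\item At conventional levels, part (b) is sharper than part (a), as Table \ref{tab:bounds} shows.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Bounds on $\underline{P}$ that hold for every design (lower bounds rounded down)}\label{tab:bounds}
\begin{tabular}{l|ccccc}\hline
Upper bound $\pmin$ & 0.100 & 0.050 & 0.025 & 0.0100 & 0.00100\\
Lower bound $\psi(t)$ & 0.087 & 0.042 & 0.020 & 0.0079 & 0.00076\\ \hline
\end{tabular}
\end{table}

\section{An inequality for the posterior score function}\label{sec:score}

The posterior under a prior in $\Gamma$ is a mixture of the posteriors under the priors $U_r$, so it suffices to study the latter. We add a little noise to $\theta$ so that its density is smooth and positive.

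\begin{theorem}\label{thm:score}
Assume (\ref{eq:C}) for some $t\ge0$. Let $\beta$ follow the posterior under $U_r$, let $Z$ be independent of $\beta$, and let $\varepsilon>0$. The density $f$ of $c^\top\beta-\theta_0+\varepsilon Z$ is positive, smooth and log-concave, and its score function $g=(\log f)'$ satisfies
\begin{equation}
g(x)+g(x')\le\frac{t^2}{x+x'}\qquad\text{whenever } x+x'>0.\label{eq:D}
\end{equation}
\end{theorem}

\begin{remark}
The $N(\mu,s^2)$ density satisfies (\ref{eq:D}) if and only if $\mu\le ts$. Thus (\ref{eq:D}) expresses the statement that the $z$-statistic is at most $t$ in a form that makes sense for non-normal densities. It is unchanged by a rescaling of $x$.
\end{remark}

\begin{remark}
The proof passes from minima over boxes to integrals over boxes by taking the sum and the difference of two independent copies, repeatedly. This device is well known in the study of Gaussian inequalities; see \citet{Lieb90}, \citet{SSZ98}, \citet{NT25} and \citet{Mulgund26}. Here it acts as a tensor power argument, and it removes the dimension-dependent factor from the Laplace approximation.
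\end{remark}

The rest of the argument is one-dimensional.

\begin{proposition}\label{prop:oned}
Let $f$ be a positive, continuously differentiable, log-concave probability density whose score function satisfies (\ref{eq:D}) with $t>0$. Put $P_0=\int_{-\infty}^0f$. Then
\begin{itemize}
\item[(a)] $P_0\ge\{1+\exp(2t+t^3/12)\}^{-1}$;
\item[(b)] $P_0\ge\psi(t)$ if $t\ge1$;
\item[(c)] $P_0\ge\Pb(t)/\sqrt2$;
\item[(d)] $P_0\ge(1-2/t)\,\Pb(t)$.
\end{itemize}
\end{proposition}

\section{Point null hypotheses and unknown variance}\label{sec:ext}

\subsection{The smallest Bayes factor}

Let $\theta=\beta_1$ with $1\in F$, and consider the point null $\beta_1=\theta_0$. For $\pi\in\Gamma$, let $\ell_\pi(\beta_1)$ be the likelihood (\ref{eq:lik}) integrated over $\beta_2,\ldots,\beta_d$ with respect to $\pi$. If $\beta_1$ has an arbitrary proper prior $G$ under the alternative, the Bayes factor in favor of the null is $B(\pi,G)=\ell_\pi(\theta_0)/\int\ell_\pi\,dG$.

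\begin{proposition}\label{prop:point}
With $z_{\max}=\max_{M\in\MM}|m_M-\theta_0|/\sqrt{v_M}$,
$$\inf_{\pi\in\Gamma,\ G}B(\pi,G)=\exp(-z_{\max}^2/2).$$
\end{proposition}

For $d=1$ this is the bound of \citet{ELS63}.

\subsection{Unknown error variance}

Let $Y\sim N_n(X\beta,\sigma^2I)$, where $X$ has full column rank and the residual sum of squares $S$ is positive. Give $\sigma$ the prior density $1/\sigma$. Given $\sigma$, let the coefficients in $F$ have Lebesgue measure as their prior, and let $(\beta_j/\sigma)_{j\notin F}$ have a fixed distribution of the kind allowed in $\Gamma$. Compute $m_M$ and $v_M$ with $A=X^\top X$. Let $z$ be the maximum of zero and the ratios $m_M/\sqrt{v_M}$ with $v_M>0$.

\begin{proposition}\label{prop:t}
If $T_k$ has Student's distribution with $k=n-|F|$ degrees of freedom, then
$$P(\theta\le0\mid Y)\ge\frac1{\sqrt2}\,P\left(T_k>z\sqrt{k/S}\right).$$
\end{proposition}

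\section{Examples}\label{sec:ex}

\begin{example}[\textbf{One nuisance coefficient}]
Let $d=2$, $F=\{1\}$, $\theta=\beta_1$ and $\theta_0=0$. Suppose that $\bh=(0.2,\,1.25)^\top$, with unit standard errors and correlation $-0.8$. The full model has $p$-value $0.42$. Deleting the second coefficient gives the estimate $1.2$ with standard error $0.6$, so $t=2$. By Theorem \ref{thm:main}, the smallest posterior probability of $\beta_1\le0$ over all symmetric unimodal priors for $\beta_2$ lies between $0.0186$ and $0.0228$.
\end{example}

\begin{example}[\textbf{Each assumption on the prior is needed}]
Let $d=3$, $F=\{1\}$, $\theta=\beta_1$ and $\theta_0=0$, and take the likelihood
$$\exp\left\{-\frac{(\beta_1-\beta_2)^2}{2s^2}-\frac{(\beta_2-1)^2}2-\frac{(\beta_3-a)^2}2\right\}.$$
The submodel $z$-statistics are $0$ and $(1+s^2)^{-1/2}$, so $\pmin\ge\Pb(1)>0.15$ for all $s$ and $a$. Given $\beta_2$, the posterior of $\theta$ is $N(\beta_2,s^2)$. The posterior probability of $H_0$ tends to zero in each of the following cases.
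\begin{enumerate}
\item \emph{Without unimodality.} Put prior mass $1/2$ on each of $\beta_2=\pm h$ and let $h\to\infty$. The posterior mass at $-h$ is $(1+e^{2h})^{-1}$.
\item \emph{Without symmetry.} Let $\beta_2$ be uniform on $[0,1]$ and let $s\to0$.
\item \emph{Without independence.} Let $\beta_2=\beta_3\sim N(0,1)$ and let $a\to\infty$. The posterior of $\beta_2$ is $N((1+a)/3,\,1/3)$.
\end{enumerate}
\end{example}

\section{Discussion and future directions}\label{sec:disc}

The agreement between Bayesian and frequentist evidence in one-sided testing survives the addition of arbitrarily many nuisance coefficients, provided that the comparison is made with the most significant submodel. It is exact for scale mixtures of normals. For all symmetric unimodal priors it holds to first order, and always within a factor $\sqrt2$.

Several questions remain. First, we know of no example with $\underline{P}<\pmin\le1/2$, and we have not proved that none exists. Second, Proposition \ref{prop:t} is only a lower bound, and a sharp version should involve the residual sum of squares of each submodel. Third, one could restrict $G$ in Proposition \ref{prop:point} to be symmetric and unimodal, and seek the analogue of the corresponding bound of \citet{BS87}.

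\newpage
\section*{Supplementary materials}

\subsection*{Proof of results}

We use two published facts. The first is that marginals of log-concave functions are log-concave \citep{Prekopa73}. The second concerns the normal hazard rate $\lambda=\phi/\Pb$: for $t\ge0$,
\begin{equation}
\lambda'(t)<1,\qquad \lambda(t)\ge\frac{3t+\sqrt{t^2+8}}4=t+\frac2{t+\sqrt{t^2+8}}\label{eq:samp}
\end{equation}
\citep{Sampford53}.

If a prior has $r_j=0$, we delete coordinate $j$ from $A$, $y$ and $c$. The likelihood keeps the form (\ref{eq:lik}) and the remaining submodels keep their $m_M$ and $v_M$, so (\ref{eq:C}) still holds. If no coordinate remains, then $\theta=0\le\theta_0$ by (\ref{eq:C}), and the assertions are immediate. In proving the lower bounds and Theorem \ref{thm:score} we may therefore assume that all $r_j>0$.

\subsubsection*{Proof of Proposition \ref{prop:normal}}

\begin{lemma}\label{lem:ridge}
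Assume (\ref{eq:C}) with $t\ge0$. Let $\Lambda$ be diagonal with $\Lambda_{jj}\ge0$, and $\Lambda_{jj}=0$ for $j\in F$. Put $V=(A+\Lambda)^{-1}$, $m=c^\top Vy$ and $v=c^\top Vc$. Then $m-\theta_0\le t\sqrt v$.
\end{lemma}

\begin{proof}
Differentiate the expansion
$$\det(A+\Lambda)=\sum_{M\in\MM}\det(A_{MM})\prod_{j\notin M}\Lambda_{jj}$$
with respect to the entries of $A$. This gives the Leamer--Chamberlain identity $V=\sum_Mw_MV_M$, where $w_M$ is the term indexed by $M$ divided by $\det(A+\Lambda)$. The $w_M$ are nonnegative and sum to one. By (\ref{eq:C}) and Jensen's inequality,
$$m-\theta_0=\sum_Mw_M(m_M-\theta_0)\le t\sum_Mw_M\sqrt{v_M}\le t\sqrt v.\qedhere$$
\end{proof}

\begin{proof}[Proof of the proposition]
For $M\in\MM$, take normal priors with $r_j=0$ for $j\notin M$ and let $r_j\to\infty$ for $j\in M\setminus F$. The posterior probability of $H_0$ tends to $p_M$, so the infimum is at most $\pmin$.

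For the reverse inequality we may assume $\pmin=\Pb(t)>0$. Under independent normal priors, the posterior of $\theta$ is $N(m,v)$ as in Lemma \ref{lem:ridge}, with $\Lambda_{jj}=r_j^{-2}$ for $j\notin F$. It gives $H_0$ probability at least $\Pb(t)$. The posterior under any prior in $\Gamma_N$ is a mixture of such posteriors.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:score}}

By a \emph{box} we mean a set $B=\{\beta\in\R^d:|\beta_j|\le r_j\text{ for all }j\notin F\}$ with $0<r_j<\infty$. Define
$$Q_x(\beta)=\tfrac12\beta^\top A\beta-y^\top\beta+\frac{(x+\theta_0-c^\top\beta)^2}{2\varepsilon^2}.$$
The Hessian of $Q_x$ is $A+cc^\top/\varepsilon^2$, which does not depend on $x$. We need two lemmas. Lemma \ref{lem:min} compares minima over boxes, and Lemma \ref{lem:int} turns such a comparison into one between integrals.

\begin{lemma}\label{lem:min}
Assume (\ref{eq:C}) with $t\ge0$. For every box $B$ and all $0<x'<x$,
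$$\min_BQ_{x'}-\min_BQ_x\le\frac{t^2}{2}\,\frac{x-x'}{x+x'}.$$
\end{lemma}

\begin{proof}
Let $\beta^*$ minimize $Q_{x'}$ on $B$. If $j\in F$ or $|\beta^*_j|<r_j$, then $\partial_jQ_{x'}(\beta^*)=0$, and we set $\Lambda_{jj}=0$. Otherwise $\beta_j^*\,\partial_jQ_{x'}(\beta^*)\le0$, and we set $\Lambda_{jj}=-\partial_jQ_{x'}(\beta^*)/\beta^*_j\ge0$. The function
$$R(\beta)=\tfrac12\sum_{j\notin F}\Lambda_{jj}(\beta_j^2-r_j^2)$$
is nonpositive on $B$ and vanishes at $\beta^*$. The convex function $Q_{x'}+R$ has zero gradient at $\beta^*$. Hence
$$\min_BQ_{x'}=\min_{\R^d}(Q_{x'}+R),\qquad \min_BQ_x\ge\min_{\R^d}(Q_x+R).$$
With $m$ and $v$ as in Lemma \ref{lem:ridge}, put $\mu=m-\theta_0$ and $s=\sqrt{v+\varepsilon^2}$, so that $\mu\le ts$. Completing the square shows that $\min_{\R^d}(Q_u+R)$ equals $(u-\mu)^2/(2s^2)$ plus a constant that does not depend on $u$. The difference in the lemma is therefore at most
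$$\frac{(x'-\mu)^2-(x-\mu)^2}{2s^2}\le\frac{x-x'}2\left(\frac{2t}s-\frac{x+x'}{s^2}\right)\le\frac{x-x'}2\cdot\frac{t^2}{x+x'}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:int}
Let $q_0$ and $q_1$ be quadratic polynomials on $\R^d$ with the same positive definite Hessian. Suppose that $\min_Bq_0-\min_Bq_1\le\gamma$ for every box $B$. Then, for every box $B$ and every $N>0$,
$$\int_Be^{-Nq_1}\le e^{N\gamma}\int_Be^{-Nq_0}.$$
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm defined by the Hessian, so that $q_i(\beta)=\frac12\|\beta-a_i\|^2+k_i$ for some $a_i\in\R^d$ and $k_i\in\R$. Let $C(N)$ be the supremum of $\int_Be^{-Nq_1}/\int_Be^{-Nq_0}$ over all boxes.

\medskip\noindent\emph{Step 1: a rough bound.} Fix $B$ and let $\beta^{(i)}$ minimize $q_i$ on $B$. Since $0\in B$, we have $\|\beta^{(1)}-a_1\|\le\|a_1\|$. Hence
$$\|\beta^{(1)}-a_0\|^2\le K:=(\|a_1\|+\|a_1-a_0\|)^2,$$
and $K$ does not depend on $B$. For $\beta\in B$ put $D(\beta)=q_1(\beta)-q_1(\beta^{(1)})$. The first-order condition at $\beta^{(1)}$ gives $D(\beta)\ge\frac12\|\beta-\beta^{(1)}\|^2$. Therefore
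$$q_0(\beta)-q_0(\beta^{(0)})\le\tfrac12\|\beta-a_0\|^2\le\|\beta-\beta^{(1)}\|^2+\|\beta^{(1)}-a_0\|^2\le2D(\beta)+K.$$
For $0<\eta\le1/2$, convexity and the hypothesis give
$$q_0\big((1-\eta)\beta^{(0)}+\eta\beta\big)\le q_0(\beta^{(0)})+D(\beta)+\eta K\le q_1(\beta)+\gamma+\eta K.$$
The map $\beta\mapsto(1-\eta)\beta^{(0)}+\eta\beta$ sends $B$ into $B$ and has Jacobian $\eta^d$. It follows that
\begin{equation}
C(N)\le\eta^{-d}e^{N(\gamma+\eta K)}.\label{eq:rough}
\end{equation}

\noindent\emph{Step 2: doubling.} For $\delta$ in the interior $B^\circ$ of $B$, the points $\xi+\delta$ and $\xi-\delta$ both lie in $B$ if and only if $\xi$ lies in the box $B_\delta$ with half-widths $r_j-|\delta_j|$. For $\delta\notin B$ there is no such $\xi$. Also $q_i(\xi+\delta)+q_i(\xi-\delta)=2q_i(\xi)+\|\delta\|^2$. Thus
$$\left(\int_Be^{-Nq_i}\right)^2=2^d\int_{B^\circ}e^{-N\|\delta\|^2}\left(\int_{B_\delta}e^{-2Nq_i(\xi)}\,d\xi\right)d\delta .$$
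The outer weight is the same for $i=0$ and $i=1$, so $C(N)^2\le C(2N)$. Iterating $n$ times and using (\ref{eq:rough}),
$$\frac{\log C(N)}N\le\frac{\log C(2^nN)}{2^nN}\le\gamma+\eta K+\frac{d\log(1/\eta)}{2^nN}.$$
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $B$ be the support of $U_r$. Then $f(x)$ is proportional to $\int_Be^{-Q_x(\beta)}d\beta$. It is positive and smooth because it is a Gaussian convolution, and it is log-concave by Pr\'ekopa's theorem. For any $u\in\R$,
$$Q_{x+u}(\xi+\delta)+Q_{x-u}(\xi-\delta)=2Q_x(\xi)+\delta^\top A\delta+\frac{(u-c^\top\delta)^2}{\varepsilon^2}.$$
The change of variables in Step 2 above therefore gives
$$f(x+u)f(x-u)=\int_{B^\circ}\omega_u(\delta)\left(\int_{B_\delta}e^{-2Q_x(\xi)}\,d\xi\right)d\delta,$$
where $\omega_u>0$ does not depend on $x$. Let $0<x'<x$. By Lemma \ref{lem:min}, we may apply Lemma \ref{lem:int} to the inner integral with $q_0=Q_{x'}$, $q_1=Q_x$ and $N=2$. This yields
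$$f(x+u)f(x-u)\le\exp\left(t^2\,\frac{x-x'}{x+x'}\right)f(x'+u)f(x'-u).$$
Take logarithms, divide by $x-x'$ and let $x'\uparrow x$. We obtain $g(x+u)+g(x-u)\le t^2/(2x)$ for all $x>0$ and $u\in\R$, which is (\ref{eq:D}).
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:oned}}

\begin{proof}
Let $x'\le x$ and $x+x'>0$. Integrating the inequality $g(u)+g(x+x'-u)\le t^2/(x+x')$ over $x'\le u\le(x+x')/2$ gives
\begin{equation}
f(x)\le\exp\left(\frac{t^2}2\,\frac{x-x'}{x+x'}\right)f(x').\label{eq:R}
\end{equation}
Write $O=(1-P_0)/P_0$. Neither $P_0$ nor (\ref{eq:D}) changes when $x$ is rescaled by a positive factor.

\medskip\noindent Part (a): Take $x'=-e^{-t}x$ in (\ref{eq:R}) and integrate over $x>0$. Since $\coth u\le1/u+u/3$ for $u>0$,
$$O\le\exp\left\{t+\tfrac12t^2\coth(t/2)\right\}\le\exp(2t+t^3/12).$$

\noindent Part (b): Rescale $x$ so that $f(0)=P_0$. Put $\tilde f=f/P_0$ and $L(x)=\int_{-\infty}^x\tilde f$, so that $O=\int_0^\infty\tilde f$. The function $L$ is log-concave with $L(0)=L'(0)=1$. Hence
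\begin{equation}
L(x)\le e^x\ \text{ for all }x,\qquad \tilde f(x)\le L(x)\le e^x\ \text{ for }x\ge0.\label{eq:L}
\end{equation}
For $\rho\ge t/2$, inequality (\ref{eq:R}) with $x=\rho^2$ and $x'=\rho(t-\rho)$ reads
\begin{equation}
\tilde f(\rho^2)\le e^{t\rho-t^2/2}\,\tilde f\big(\rho(t-\rho)\big).\label{eq:rho}
\end{equation}
We split $O$ into three parts. By (\ref{eq:L}) and (\ref{eq:rho}),
$$\int_0^{t^2/4}\tilde f\le e^{t^2/4}-1,\qquad \int_{t^2/4}^{t^2}\tilde f\le\int_{t/2}^t2\rho\,e^{t^2/2-(\rho-t)^2}d\rho .$$
For the third part, let $W$ have density $\tilde f(-w)$ on $w>0$. The substitution $w=\rho(\rho-t)$ in (\ref{eq:rho}) gives
$$\int_{t^2}^\infty\tilde f\le E\,\kappa(W),\qquad\text{where}\quad\kappa\big(\rho(\rho-t)\big)=\frac{2\rho}{2\rho-t}\,e^{t\rho-t^2/2}\quad(\rho\ge t).$$
The logarithm of the last expression has derivative $t-t/\{\rho(2\rho-t)\}$ in $\rho$, which is nonnegative for $\rho\ge t\ge1$. So $\kappa$ is nondecreasing. By (\ref{eq:L}), $P(W>w)=L(-w)\le e^{-w}$, and therefore
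$$E\,\kappa(W)\le\int_0^\infty\kappa(w)e^{-w}dw=\int_t^\infty2\rho\,e^{t^2/2-(\rho-t)^2}d\rho .$$
Adding the three parts,
$$\frac1{P_0}=1+O\le e^{t^2/4}+\int_{t/2}^\infty2\rho\,e^{t^2/2-(\rho-t)^2}d\rho=2e^{t^2/4}+2\sqrt\pi\,t\,e^{t^2/2}\Phi(t/\sqrt2)=\frac1{\psi(t)}.$$

\noindent Part (c): First let $t\ge1$, and put $u=t/\sqrt2$. Formula (\ref{eq:psi}) can be written as
$$\psi(t)=\frac{\phi(t)}{\sqrt2\,e(t)},\qquad e(t)=t+\sqrt2\,\{\phi(u)-u\Pb(u)\}.$$
The standard bound $\Pb(u)\ge u\phi(u)/(1+u^2)$ gives $e(t)\le t+2/\{\sqrt\pi\,(2+t^2)\}$. For $t\ge1$ we have $t+\sqrt{t^2+8}\le4t\le\sqrt\pi\,(2+t^2)$. So $e(t)\le\lambda(t)$ by (\ref{eq:samp}), which means that $\psi(t)\ge\Pb(t)/\sqrt2$. Part (b) now gives the claim.

Next let $0.84\le t\le1$. Then (\ref{eq:D}) also holds with $1$ in place of $t$, so
$$P_0\ge\psi(1)>0.1424>\Pb(0.84)/\sqrt2\ge\Pb(t)/\sqrt2,$$
because $1/\psi(1)<7.02$ and $\Pb(0.84)<0.2005$.

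Finally let $t\le0.84$. By (\ref{eq:samp}), $\lambda(t)\le\lambda(0)+t<0.8+t$. The logarithmic derivative of $\Pb(t)\{1+\exp(2t+t^3/12)\}$ is thus at least
$$1+\tanh t-\lambda(t)\ge(1+t-t^3/3)-(0.8+t)>0 .$$
This function is therefore at most its value at $0.84$, which is less than $1.34<\sqrt2$. Part (a) gives the claim.

\medskip\noindent Part (d): By part (c) we may assume $t\ge6$. We first choose a scale. Consider the set of $b>0$ such that
\begin{equation}
g(x)\le\frac{t^2}{4(x+b)}+\frac{t^2}{4b}\qquad\text{for all }x>-b.\label{eq:left}
\end{equation}
It contains all small $b$, because $g$ is nonincreasing. It is bounded, because $g$ is positive somewhere. Let $b^*$ be its supremum. Taking limits for each fixed $x$ shows that (\ref{eq:left}) holds at $b^*$.

If $b>b^*$, some $x>-b$ violates (\ref{eq:left}). For every $x'>b$, inequality (\ref{eq:D}) and the bound $4/(x+x')\le1/(x+b)+1/(x'-b)$ then give
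\begin{equation}
g(x')\le\frac{t^2}{4(x'-b)}-\frac{t^2}{4b}.\label{eq:right}
\end{equation}
Letting $b\downarrow b^*$ shows that (\ref{eq:right}) holds at $b^*$ for all $x'>b^*$. Rescale $x$ so that $b^*=t/2$.

Put $w(x)=f(x)/\phi(x-t)$ and $h=(\log w)'$, so that $h(x)=g(x)+x-t$. Inequalities (\ref{eq:left}) and (\ref{eq:right}) become
\begin{equation}
h(u)\le\frac{u^2}{u+t/2},\qquad h(t+u)\le\frac{u^2}{u+t/2}\qquad(u>-t/2).\label{eq:h}
\end{equation}
Inequality (\ref{eq:R}) with $x+x'=t$ becomes
\begin{equation}
w(t-u)\le w(u)\qquad(u\le t/2).\label{eq:w}
\end{equation}

We now bound the mass on the positive half-line. For $u\ge0$ let $H(u)=\int_0^us^2(s+t/2)^{-1}ds$, an increasing function. By (\ref{eq:h}) and (\ref{eq:w}),
\begin{align*}
w(t+u)&\le w(t)e^{H(u)}\le w(0)e^{H(u)} &&(u\ge0),\\
w(t-u)&\le w(u)\le w(0)e^{H(u)} &&(0\le u\le t/2),\\
w(t-u)&\le w(0)e^{H(t-u)}\le w(0)e^{H(u)} &&(t/2\le u\le t).
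\end{align*}
Consequently
\begin{equation}
1-P_0\le w(0)\{J-\Pb(t)\},\qquad J=2\int_0^\infty\phi(u)e^{H(u)}du.\label{eq:pos}
\end{equation}
Define $\zeta\ge0$ by $\zeta^2/2=u^2/2-H(u)$. Then $\zeta\le u$ and $\zeta\,d\zeta=u(1+2u/t)^{-1}du$. So $\zeta$ increases from $0$ to $\infty$, and $du\le(1+2\zeta/t)\,d\zeta$. This gives
$$J\le1+4\phi(0)/t\le1+1.6/t .$$

On the negative half-line, (\ref{eq:h}) gives $h(-s)\le4s^2/t$ for $0\le s\le t/4$. Hence $w(-u)\ge w(0)\{1-4u^3/(3t)\}$ for $0\le u\le t/4$. A variable $U$ with density $\phi(t+u)/\Pb(t)$ on $u>0$ satisfies $P(U>u)\le e^{-tu}$. Therefore
\begin{equation}
P_0\ge w(0)\Pb(t)\left\{1-P(U>t/4)-\frac{4EU^3}{3t}\right\}\ge w(0)\Pb(t)(1-\Delta),\label{eq:neg}
\end{equation}
where $\Delta=e^{-t^2/4}+8/t^4\le0.4/t$ for $t\ge6$. Combining (\ref{eq:pos}) and (\ref{eq:neg}),
$$P_0\ge\frac{\Pb(t)(1-\Delta)}{\Pb(t)(1-\Delta)+J-\Pb(t)}\ge\frac{1-\Delta}J\,\Pb(t)\ge\left(1-\frac2t\right)\Pb(t).\qedhere$$
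\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

\begin{proof}
The upper bound follows from Proposition \ref{prop:normal}, since $\Gamma_N\subseteq\Gamma$.

For the lower bounds assume only (\ref{eq:C}), with $t>0$. Under the prior $U_r$, Theorem \ref{thm:score} shows that the posterior probability of $\{\theta-\theta_0+\varepsilon Z\le0\}$ satisfies the bounds in Proposition \ref{prop:oned}. As $\varepsilon\to0$, this probability converges to
$$P_{U_r}(\theta<\theta_0\mid\bh)+\tfrac12P_{U_r}(\theta=\theta_0\mid\bh)\le P_{U_r}(\theta\le\theta_0\mid\bh).$$
The bounds therefore hold under each $U_r$. They hold under each $\pi\in\Gamma$, because its posterior is a mixture of these posteriors.

If $\pmin\ge1/2$, then (\ref{eq:C}) holds for every $t>0$. Letting $t\to0$ in Proposition \ref{prop:oned}(a) gives $\underline{P}\ge1/2$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:point}}

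\begin{proof}
Condition (\ref{eq:C}) holds with $t=z_{\max}$, both for $(c,\theta_0)$ and for $(-c,-\theta_0)$. By Theorem \ref{thm:score} and (\ref{eq:R}) with $x'=0$, the density $f$ in that theorem satisfies $f(x)\le e^{t^2/2}f(0)$ for all real $x$.

Since $1\in F$, the posterior density of $\beta_1$ under $U_r$ is proportional to $\ell_{U_r}$, which is bounded and continuous. Letting $\varepsilon\to0$ gives $\ell_{U_r}(\beta_1)\le e^{t^2/2}\ell_{U_r}(\theta_0)$ for all $\beta_1$. Integrating over $r$ and then over $\beta_1\sim G$ gives $B(\pi,G)\ge e^{-t^2/2}$.

Conversely, let $M$ attain $z_{\max}$, let $G$ be the point mass at $m_M$, and take the normal priors used for the upper bound in Proposition \ref{prop:normal}. The posterior of $\beta_1$ is normal with parameters tending to $(m_M,v_M)$, so $B(\pi,G)\to e^{-z_{\max}^2/2}$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:t}}

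\begin{proof}
Put $\tau=1/\sigma$. Given $\tau$, the vector $\eta=\tau\beta$ has the posterior of Section \ref{sec:fund}, with data $\tau\bh$ and a prior $\pi\in\Gamma$ that does not depend on $\tau$. Condition (\ref{eq:C}) holds with $\theta_0=0$ and $t=\tau z$. The proof of Theorem \ref{thm:main} therefore gives $P(\theta\le0\mid\tau,Y)\ge\Pb(\tau z)/\sqrt2$.

The posterior density of $\tau$ is proportional to
$$\tau^{k-1}e^{-\tau^2S/2}\,I(\tau),\qquad I(\tau)=\int\exp\left\{-\tfrac12(\eta-\tau\bh)^\top A(\eta-\tau\bh)\right\}\pi(d\eta).$$
For $\pi=U_r$ the function $I$ is even and log-concave, hence nonincreasing on $[0,\infty)$. This monotonicity is preserved by mixing. So $\tau$ is stochastically at most $\chi_k/\sqrt S$, where $\chi_k^2$ is chi-square with $k$ degrees of freedom. Since $\Pb(\tau z)$ is nonincreasing in $\tau$,
$$P(\theta\le0\mid Y)\ge\frac1{\sqrt2}\,E\,\Pb\left(z\chi_k/\sqrt S\right)=\frac1{\sqrt2}\,P\left(T_k>z\sqrt{k/S}\right).\qedhere$$
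\end{proof}

\end{document}
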